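\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill$\square$\vspace{0.3cm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{\textbf{An elementary construction of classical solutions for a logarithmic fractional diffusion equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de Pablo, Quir\'os, Rodr\'{\i}guez and V\'azquez that the equation
$$
\partial_tu+(-\Delta)^{1/2}\log(1+u)=0,\qquad x\in\R,
$$
with nonnegative data of $L\log L$ type, has a unique solution, which is bounded and $C^\infty$ for positive times. Boundedness comes from a lower bound for the half-Laplacian at a maximum point. Existence and smoothness both come from one energy inequality. We use no De Giorgi or Moser iteration, Schauder estimate, Trudinger inequality or semigroup theory, and we get uniqueness among all weak solutions. The small-time rate stated in the original smoothing estimate is incorrect; we give a counterexample and prove the estimate with the right rate.
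\end{abstract}

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
\partial_tu+(-\Delta)^{1/2}\log(1+u)=0,&\qquad x\in\R,\ t>0,\\[2mm]
u(x,0)=f(x)\ge0,&\qquad x\in\R.
\end{array}
\right.
\end{equation}
De Pablo, Quir\'os, Rodr\'{\i}guez and V\'azquez \cite{pqrv} proved that if $(1+f)\log(1+f)$ is integrable, then \eqref{eq:main} has a unique strong solution, and that this solution is bounded and smooth for $t>0$. Our purpose is to prove their theorem by elementary means.

The original proof has three stages. A solution is built by applying the Crandall--Liggett theorem to an extended problem in the half-plane, as in \cite{pqrv2}. It is shown to be bounded through a Moser iteration and a fractional Trudinger inequality. Finally, the De Giorgi type theorem of Athanasopoulos and Caffarelli \cite{ac} gives H\"older continuity, which is raised to $C^\infty$ by singular integral estimates. The later theory of \cite{vpqr} covers general nonlinearities, orders and dimensions, and it also rests on \cite{ac} and on singular integrals. For power nonlinearities, Green function methods can replace the Moser iteration \cite{be,bii}, and uniqueness is known for very weak solutions; see \cite{bpq} for a recent result.

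We replace the three stages by two observations on $w=\log(1+u)$. Both exploit the fact that the $\dot H^{1/2}$ norm of $w$ decreases in time.

The first is that, at a point where $w$ attains its maximum $\mu$, the function $(-\Delta)^{1/2}w$ is at least of size $\exp(c\mu^2/\|w\|_{\dot H^{1/2}}^2)$. This beats every power of $\max u=e^\mu-1$, so the smoothing effect reduces to an ordinary differential inequality. Following the maximum in this way is an idea of C\'ordoba and C\'ordoba \cite{cc}, and lower bounds of power type are the nonlinear maximum principles of \cite{cc,kn,cv}. We gain the exponential factor from a logarithmic estimate in the manner of Brezis and Gallou\"et \cite{bg}.

The second is that the higher Sobolev norms of $w$ satisfy a linear Gronwall inequality whose coefficient is $\|\partial_xw\|_2^2$. This is the quantity that the $\dot H^{1/2}$ norm dissipates, so it is integrable in time and no smallness is needed. The inequality survives a frequency cut-off, and therefore it constructs the solution and shows that it is smooth at the same time. The mechanism is that of Ladyzhenskaya's proof for the two-dimensional Navier--Stokes equations \cite{lady}. Energy methods have been applied to related equations of order one, such as curvature flows on the boundary of a compact surface \cite{brendle}, half-harmonic flows \cite{ms}, and the flow of roots of polynomials \cite{aln}. Unlike the method of \cite{vpqr}, ours uses in an essential way that $\dot H^{1/2}$ is the critical space in dimension one.

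One point of the original statement cannot be kept. The bound for $\|u(\cdot,t)\|_\infty$ in \cite{pqrv} grows like $t^{-1}\exp(Ct^{-1/2})$ as $t\to0$, and this is false in general. We prove a bound with $\exp(Ct^{-1})$ and show that this power of $t$ is the right one.

\section{Preliminaries and main results}

We write $\Lambda=(-\Delta)^{1/2}$ for the Fourier multiplier $|\xi|$, $\|\cdot\|_p$ for the norm of $L^p(\R)$, and $H^\infty=\bigcap_kH^k(\R)$. For $g\in H^\infty$,
\begin{equation}\label{eq:riesz}
\Lambda g=\lim_{\varepsilon\to0}\Lambda_\varepsilon g,\qquad
\Lambda_\varepsilon g(x)=\frac1\pi\int_{|x-y|>\varepsilon}\frac{g(x)-g(y)}{|x-y|^2}\,dy .
\end{equation}
The limit exists locally uniformly for every $g\in C^2(\R)$ of at most logarithmic growth, and defines $\Lambda g$ for such functions. For $s\ge0$ put
$$
[g]_s=\|\Lambda^sg\|_2=\Big(\frac1{2\pi}\int_\R|\xi|^{2s}|\hat g|^2\,d\xi\Big)^{1/2}.
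$$
We will use Sobolev's inequality \cite[Chapter 1]{bcd} and H\"older's inequality in the Fourier variable,
\begin{align}
\|g\|_q&\le C_q\,[g]_{1/2-1/q},&&2\le q<\infty,\label{eq:sobolev}\\
[g]_{(1-\theta)r+\theta s}&\le[g]_r^{1-\theta}[g]_s^{\theta},&&0\le\theta\le1.\label{eq:interp}
\end{align}
The space $\dot H^{1/2}$ consists of the functions with $\EE(g,g)<\infty$, where
$$
\EE(g,h)=\frac1{2\pi}\iint_{\R^2}\frac{(g(x)-g(y))(h(x)-h(y))}{|x-y|^2}\,dxdy
=\int_\R\Lambda^{1/2}g\,\Lambda^{1/2}h .
$$
Modulo constants it is a Hilbert space. We take the notions of solution from \cite{pqrv}, and write $u(t)$ for $u(\cdot,t)$.

\begin{Definition}
A \emph{weak solution} to \eqref{eq:main} is a function $u\in C([0,\infty):L^1(\R))$ with $u(0)=f$, such that $w=\log(1+u)$ belongs to $L^2((0,T):\dot H^{1/2})$ for all $T>0$ and
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\R u\,\partial_t\varphi\,dxdt=\int_0^\infty\EE(w,\varphi)\,dt
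\qquad\text{for all }\varphi\in C_0^1(\R\times(0,\infty)).
\end{equation}
It is \emph{strong} if moreover $\partial_tu\in L^1_{\rm loc}(\R\times(0,\infty))$.
\end{Definition}

Let $\Psi(s)=(1+s)\log(1+s)-s$ and $L_\X(f)=\int_\R\Psi(f)$. The class of data is
$$
\X=\Big\{f\ge0:\int_\R(1+f)\log(1+f)<\infty\Big\}=\{f\in L^1_+(\R):L_\X(f)<\infty\}.
$$

\noindent\emph{Notation. } Once the datum is fixed, $M=\|f\|_1$ and $L=L_\X(f)$.

\begin{Theorem}\label{th:existence}
If $f\in\X$, problem \eqref{eq:main} has exactly one weak solution, and this solution is strong.
\end{Theorem}

\begin{Theorem}\label{th:props}
The solution $u$ with datum $f\in\X$ has the following properties:
\begin{enumerate}
\item[\rm(i)] $\partial_tu\in L^2(\R\times(\tau,\infty))$ for every $\tau>0$;
\item[\rm(ii)] for every $t>0$,
\begin{equation}\label{eq:smoothing}
\|u(t)\|_\infty\le18\min\big\{M/t,\ (L/t)^{1/2}\big\}\,e^{14L/t};
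\end{equation}
\item[\rm(iii)] $L_\X(u(t))$ and $\|u(t)\|_p$, $1\le p\le\infty$, do not increase in $(0,\infty)$;
\item[\rm(iv)] $\int_\R u(t)=M$ for every $t\ge0$;
\item[\rm(v)] $u\in C^\infty(\R\times(0,\infty))$;
\item[\rm(vi)] $u>0$ in $\R\times(0,\infty)$, unless $f=0$.
\end{enumerate}
\end{Theorem}

These are Theorems 2.1 and 2.2 of \cite{pqrv} (we always refer to the arXiv version), with two differences. Uniqueness is stated there among strong solutions, and (ii) is stated as
\begin{equation}\label{eq:printed}
\|u(t)\|_\infty\le C\max\big\{t^{-1}\exp(Ct^{-1/2}L^{1/2}),\ t^{-3/4}M^{1/2}L^{1/4}\big\}.
\end{equation}
Bounding the minimum in \eqref{eq:smoothing} by the geometric mean, we get
\begin{equation}\label{eq:mean}
\|u(t)\|_\infty\le18\,t^{-3/4}M^{1/2}L^{1/4}e^{14L/t},
\end{equation}
which gives \eqref{eq:printed} for $t\ge L$. For small times \eqref{eq:printed} fails, even if $C$ may depend on $f$. We prove this in the Appendix, where we also check that \eqref{eq:mean} implies the bound that the argument of \cite{pqrv} really yields.

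We will mostly work with the equation for $w$,
\begin{equation}\label{eq:w}
\partial_te^w+\Lambda w=0,\qquad\text{that is,}\qquad\partial_tw+e^{-w}\Lambda w=0 .
\end{equation}
A solution of \eqref{eq:w} will be called \emph{regular} if it is nonnegative and belongs to $C^\infty([0,\infty):H^k(\R))$ for every $k$.

\medskip

{\sc Plan of the paper. } Section~\ref{sec:uniq} deals with uniqueness and comparison. Regular solutions are constructed in Section~\ref{sec:exist}, and they are estimated in terms of $M$ and $L$ in Sections~\ref{sec:energy} and~\ref{sec:smoothing}. In Section~\ref{sec:general} we pass to general data and complete the proofs. The Appendix contains the counterexample and is not used elsewhere.

\section{Uniqueness and comparison}\label{sec:uniq}

For uniqueness we integrate the equation in time, following Oleinik, Kalashnikov and Czou \cite{okc}. This is done in \cite{pqrv} for square integrable solutions. A truncation, as in Brezis and Browder \cite{bb}, removes that restriction.

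\begin{Theorem}\label{th:uniq}
Two weak solutions with the same datum coincide.
\end{Theorem}

\noindent{\it Proof. } Call them $u$ and $\tilde u$. Let $z=\log(1+u)-\log(1+\tilde u)$ and $Z(t)=\int_0^tz(s)\,ds\in\dot H^{1/2}$. By \eqref{eq:weak} and the continuity in $L^1$,
\begin{equation}\label{eq:Z}
\EE(Z(t),\phi)=-\int_\R(u-\tilde u)(t)\,\phi
\end{equation}
for all $t>0$ and $\phi\in C_0^\infty(\R)$. This extends to $\phi\in H^{1/2}\cap L^\infty$, since cutting off and mollifying approximates such a function both in $H^{1/2}$ and boundedly almost everywhere.

Fix $t$ with $z(t)\in\dot H^{1/2}$, and let $\phi_j=\max\{-j,\min\{z(t),j\}\}$, $j\ge1$. We have $|\phi_j|\le2j(|u|+|\tilde u|)(t)$, because $|z|\le2|u-\tilde u|$ where $|u|+|\tilde u|\le1/2$. Hence $\phi_j\in L^1\cap L^\infty$. Truncation does not increase differences, so $\phi_j\in H^{1/2}$, and $\EE(Z(t),\phi_j)\to\EE(Z(t),z(t))$ by dominated convergence. Since $\phi_j$ has the sign of $u-\tilde u$, \eqref{eq:Z} gives
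$$
\frac d{dt}\EE(Z,Z)=2\EE(Z,z)\le0\qquad\text{for a.e. }t .
$$
Thus $\EE(Z,Z)=0$, and $u=\tilde u$ by \eqref{eq:Z}. \qed

Comparison is only needed for smooth solutions, where it follows from the usual Kato inequality. Fix $\zeta\in C_0^\infty(\R)$, even, non-increasing in $|x|$ and equal to $1$ near $0$. The functions $\zeta_R(x)=\zeta(x/R)$ satisfy
\begin{equation}\label{eq:cutoff}
0\le\zeta_R\uparrow1\quad\text{as }R\to\infty,\qquad\|\Lambda\zeta_R\|_2=cR^{-1/2}.
\end{equation}

\begin{Lemma}\label{lem:comp}
Let $w,\tilde w\in C^2(\R\times[t_1,t_2])$ solve \eqref{eq:w} and grow at most logarithmically in $x$. If $\|(w-\tilde w)_+(t)\|_2$ is bounded in $[t_1,t_2]$, then
$$
\int_\R(e^w-e^{\tilde w})_+(t_2)\le\int_\R(e^w-e^{\tilde w})_+(t_1).
$$
\end{Lemma}

\noindent{\it Proof. } Let $z=w-\tilde w$. It is immediate from \eqref{eq:riesz} that $\chi_{\{z>0\}}\Lambda_\varepsilon z\ge\Lambda_\varepsilon(z_+)$. We multiply by $\zeta_R$, use the symmetry of $\Lambda_\varepsilon$ and let $\varepsilon\to0$. Since $\Lambda_\varepsilon\zeta_R\to\Lambda\zeta_R$ in $L^2$,
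$$
\int_\R\zeta_R\,\chi_{\{z>0\}}\Lambda z\ge\int_\R z_+\Lambda\zeta_R\ge-CR^{-1/2}.
$$
Now $\partial_t(e^w-e^{\tilde w})_+=-\chi_{\{z>0\}}\Lambda z$ almost everywhere. Integrate in time and let $R\to\infty$. \qed

\section{Existence of regular solutions}\label{sec:exist}

In this section we solve \eqref{eq:w} for smooth data, with bounds for positive times that do not depend on how smooth the data are.

\begin{Theorem}\label{th:regular}
Let $K>0$ and $w_0\in H^\infty$, with $0\le w_0\le K$ and $[w_0]_{1/2}\le K$. There is a unique regular solution with $w(0)=w_0$, and
\begin{equation}\label{eq:higher}
[w(t)]_{k+1/2}\le C(k,K)\,t^{-k},\qquad t>0,\quad k=1,2,\dots
\end{equation}
\end{Theorem}

The proof depends on the following estimate.

\begin{Lemma}\label{lem:comm}
Let $b\in C^\infty(\R)$ be bounded together with all its derivatives, and let $k\ge1$. If $g\in H^\infty$ and $[g]_{1/2}\le K$, then
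$$
\big\|\partial_x^k(b(g)\Lambda g)-b(g)\Lambda\partial_x^kg\big\|_2\le C(b,k,K)\,[g]_1[g]_{k+1/2}.
$$
\end{Lemma}

\noindent{\it Proof. } By the Leibniz and chain rules, the function to be estimated is a linear combination of products $b^{(\ell-1)}(g)\,g_1\cdots g_\ell$ with $2\le\ell\le k+1$. Here $g_i$ is $\partial_x^{\alpha_i}g$ or $\Lambda\partial_x^{\alpha_i-1}g$, with $1\le\alpha_i\le k$ and $\sum\alpha_i=k+1$. H\"older's inequality and \eqref{eq:sobolev} give
$$
\|g_1\cdots g_\ell\|_2\le\prod_{i}\|g_i\|_{2\ell}\le C\prod_i[g]_{s_i},\qquad s_i=\alpha_i+\frac12-\frac1{2\ell}.
$$
Let $\sigma=\frac{\ell}{2(\ell-1)}$. Since $\sigma\le1<s_i<k+\frac12$, we may write $s_i=(1-\theta_i)\sigma+\theta_i(k+\frac12)$ with $0<\theta_i<1$. From $\sum s_i=(\ell-1)\sigma+(k+\frac12)$ we see that $\sum\theta_i=1$. Using \eqref{eq:interp} twice,
$$
\prod_i[g]_{s_i}\le[g]_\sigma^{\ell-1}[g]_{k+1/2}\le[g]_{1/2}^{\ell-2}\,[g]_1[g]_{k+1/2}.
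$$
\qed

\noindent{\it Proof of Theorem \ref{th:regular}. } Uniqueness follows from Lemma~\ref{lem:comp}. For existence, choose $b$ as in Lemma~\ref{lem:comm}, depending only on $K$, with $b\ge\delta>0$ and $b(s)=e^{-s}$ for $-1\le s\le K+1$.

\medskip

{\sc Step 1.} \emph{Friedrichs' approximation.} Let $J_n$ be the orthogonal projection of $L^2(\R)$ onto the frequencies $|\xi|\le n$. All the $H^k$ norms are equivalent on $J_nL^2$. Hence
$$
\partial_tw_n=-J_n\big(b(w_n)\Lambda w_n\big),\qquad w_n(0)=J_nw_0,
$$
is an ordinary differential equation in $J_nL^2$ whose right-hand side is locally Lipschitz and of linear growth, and it has a global solution. Multiplying by $\Lambda w_n\in J_nL^2$ we get $\frac12\frac d{dt}[w_n]_{1/2}^2\le-\delta[w_n]_1^2$, so that
\begin{equation}\label{eq:basic}
[w_n(t)]_{1/2}\le K,\qquad\int_0^\infty[w_n]_1^2\,dt\le\frac{K^2}{2\delta}.
\end{equation}

{\sc Step 2.} \emph{Higher derivatives.} Apply $\partial_x^k$ to the equation and multiply by $\Lambda\partial_x^kw_n$. By Lemma~\ref{lem:comm},
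$$
\frac12\frac d{dt}[w_n]_{k+1/2}^2\le-\delta[w_n]_{k+1}^2+C[w_n]_1[w_n]_{k+1/2}[w_n]_{k+1},
$$
where $C$ denotes constants that depend only on $k$ and $K$. Young's inequality gives
\begin{equation}\label{eq:gronwall}
\frac d{dt}[w_n]_{k+1/2}^2+\delta[w_n]_{k+1}^2\le C[w_n]_1^2\,[w_n]_{k+1/2}^2 .
\end{equation}
With this last constant, let $y(t)=[w_n(t)]_{k+1/2}^2\exp(-C\int_0^t[w_n]_1^2)$. By \eqref{eq:interp} we have $[w_n]_{k+1/2}^{2k+1}\le K[w_n]_{k+1}^{2k}$, so \eqref{eq:gronwall} implies $y'\le-\delta K^{-1/k}y^{1+1/(2k)}$. Therefore $y(t)\le\min\{y(0),Ct^{-2k}\}$. The exponential factor in $y$ is bounded below thanks to \eqref{eq:basic}, and we conclude that
\begin{equation}\label{eq:uniform}
[w_n(t)]_{k+1/2}\le C\min\{[w_0]_{k+1/2},\,t^{-k}\}.
\end{equation}

{\sc Step 3.} \emph{The limit.} By \eqref{eq:basic} and \eqref{eq:uniform}, $\|\partial_tw_n\|_2\le\|b\|_\infty[w_n]_1$ is uniformly bounded, and $w_n$ is bounded in every $H^k$ on bounded time intervals. By the Arzel\`a--Ascoli theorem, along a subsequence $w_n(t)\to w(t)$ for every $t$, locally uniformly in $x$ and weakly in every $H^k$. The limit satisfies \eqref{eq:higher}. It is Lipschitz in time with values in $L^2$, hence continuous with values in every $H^k$ by \eqref{eq:interp}. For each $t$ and each $\phi\in L^2$ we have $b(w_n)J_n\phi\to b(w)\phi$ in $L^2$. We may thus pass to the weak limit in the integrated equation, and obtain
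$$
w(t)=w_0-\int_0^tb(w)\Lambda w\,ds .
$$
Since $g\mapsto b(g)\Lambda g$ is a smooth map from $H^{k+1}$ to $H^k$, it follows that $w\in C^\infty([0,\infty):H^k)$ for every $k$.

As long as $-1\le w\le K+1$, the function $w$ solves \eqref{eq:w}, and Lemma~\ref{lem:comp} applied to the pairs $(0,w)$ and $(w,K)$ gives $0\le w\le K$. As $w$ is continuous with values in $L^\infty$, this persists for all times. \qed

\section{Energy estimates}\label{sec:energy}

The next properties appear in \cite[Section 5]{pqrv}. For regular solutions they can be checked by direct computation.

\begin{Proposition}\label{prop:energy}
Let $w$ be a regular solution and $u=e^w-1$, and assume that $f=u(0)\in\X$. Then $u\in C([0,\infty):L^1(\R))$, it satisfies {\rm(i)}, {\rm(iii)} and {\rm(iv)} of Theorem~\ref{th:props}, and
\begin{equation}\label{eq:energy}
\int_0^\infty[w]_{1/2}^2\,dt\le L,\quad\ [w(t)]_{1/2}^2\le\frac Lt,\quad\ \|w(t)\|_1\le M,\quad\ \|w(t)\|_2^2\le2L .
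\end{equation}
\end{Proposition}

\noindent{\it Proof. } By \eqref{eq:cutoff}, $\int_\R(u(t)-f)\zeta_R=-\int_0^t\int_\R w\Lambda\zeta_R\to0$ as $R\to\infty$. This proves (iv). Since $u$ is nonnegative and pointwise continuous, Scheff\'e's lemma then gives continuity in $L^1$.

Lemma~\ref{lem:comp} with $\tilde w$ constant shows that $\int_\R(u-\lambda)_+$ does not increase, for any $\lambda\ge0$. This gives (iii) for $p=1$ and $p=\infty$. The other cases follow from the identity $\Phi(u)=\int_0^\infty\Phi''(\lambda)(u-\lambda)_+\,d\lambda$, with $\Phi(s)=s^p$ or $\Phi=\Psi$.

Multiplying the first form of \eqref{eq:w} by $w$ and the second by $\Lambda w$, we find
$$
\frac d{dt}\int_\R\Psi(u)=-[w]_{1/2}^2,\qquad
\frac12\frac d{dt}[w]_{1/2}^2=-\int_\R\frac{|\partial_tu|^2}{1+u}.
$$
These identities give the first two bounds in \eqref{eq:energy}, and also (i), because $u$ is bounded. The last two bounds follow from $w\le u$ and $\Psi(u)=\int_0^wse^s\,ds\ge w^2/2$. \qed

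\section{Smoothing effect}\label{sec:smoothing}

We start with the lower bound announced in the Introduction.

\begin{Lemma}\label{lem:max}
Let $1\le p<\infty$, and let $g\in H^\infty\cap L^p(\R)$ attain its maximum $\mu>0$ at $x_0$. Then
$$
\Lambda g(x_0)\ge\frac{\pi(\mu/3)^{p+1}}{\|g\|_p^p}\,\exp\Big(\frac{\pi\mu^2}{9[g]_{1/2}^2}\Big).
$$
\end{Lemma}

\noindent{\it Proof. } The Poisson kernel $P_r(x)=\frac r{\pi(x^2+r^2)}$ has integral $1$ and Fourier transform $e^{-r|\xi|}$. Since $P_r(x)\le r/(\pi x^2)$ and $g\le\mu$, formula \eqref{eq:riesz} gives
$$
\mu-(P_r*g)(x_0)\le r\,\Lambda g(x_0).
$$
Let $R>r$. Then $0\le e^{-r|\xi|}-e^{-R|\xi|}\le1$, and the Cauchy--Schwarz inequality in the Fourier variable yields
$$
\big((P_r-P_R)*g\big)(x_0)\le[g]_{1/2}\Big(\frac1\pi\int_0^\infty\frac{e^{-r\xi}-e^{-R\xi}}{\xi}\,d\xi\Big)^{1/2}
=[g]_{1/2}\Big(\frac1\pi\log\frac Rr\Big)^{1/2}.
$$
Finally, by Jensen's inequality and $P_R\le1/(\pi R)$,
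$$
(P_R*g)(x_0)\le(\pi R)^{-1/p}\|g\|_p .
$$
Choose first $R$, and then $r$, so that each of the last two bounds equals $\mu/3$. Adding the three inequalities we get $\Lambda g(x_0)\ge\mu/(3r)$, which is the claim. \qed

\begin{Theorem}\label{th:smoothing}
Under the hypotheses of Proposition~\ref{prop:energy}, estimate \eqref{eq:smoothing} holds.
\end{Theorem}

\noindent{\it Proof. } We may assume $M>0$. The function $m(s)=\max_xu(x,s)$ is positive and locally Lipschitz. Let $s>0$ be a point where it is differentiable, and let $u(x_0,s)=m(s)$. Then $m-u(x_0,\cdot)$ has a minimum at $s$, so
$$
m'(s)=\partial_tu(x_0,s)=-\Lambda w(x_0,s).
$$
Fix $t>0$ and $p\in\{1,2\}$, and put $E=2L/t$, $N_1=M$, $N_2=2L$. For $t/2\le s\le t$ we know from \eqref{eq:energy} that $[w(s)]_{1/2}^2\le E$ and $\|w(s)\|_p^p\le N_p$. The maximum $\mu=\log(1+m)$ of $w(s)$ satisfies
$$
\frac{\pi\mu^2}{9E}\ge\frac{\mu^2}{3E}\ge3\mu-\frac{27}4E\ge(p+1)\mu-7E,\qquad\mu e^\mu\ge m .
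$$
Hence Lemma~\ref{lem:max} gives
$$
m'\le-\frac{e^{-7E}}{9N_p}\,m^{p+1}\qquad\text{a.e. in }(t/2,t).
$$
Integrating, $m(t)^p\le18N_p\,e^{14L/t}/(pt)$. The cases $p=1$ and $p=2$ together give \eqref{eq:smoothing}. \qed

\section{General data: regularity and positivity}\label{sec:general}

\noindent{\it Proof of Theorems \ref{th:existence} and \ref{th:props}. } In view of Theorem~\ref{th:uniq}, it is enough to construct a strong solution satisfying (i)--(vi).

\medskip

{\sc Step 1.} \emph{Approximation.} Let $f_n=f*\eta_n$, where $\eta_n$ are standard nonnegative mollifiers. Then $0\le f_n\in H^\infty$, $f_n\to f$ in $L^1$, $\|f_n\|_1=M$, and $L_\X(f_n)\le L$ by Jensen's inequality. Let now $w_n$ be the regular solution with datum $\log(1+f_n)\in H^\infty$, and $u_n=e^{w_n}-1$. These functions satisfy \eqref{eq:smoothing} and \eqref{eq:energy} with the constants $M$ and $L$ of $f$. By Lemma~\ref{lem:comp},
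$$
\|w_n(t)-w_j(t)\|_1\le\|u_n(t)-u_j(t)\|_1\le\|f_n-f_j\|_1 .
$$
So $u_n\to u$ and $w_n\to w=\log(1+u)$ in $L^1(\R)$, uniformly in $t\ge0$. The limit $u$ is nonnegative, belongs to $C([0,\infty):L^1(\R))$, takes the datum $f$, and satisfies (ii) and (iv).

\medskip

{\sc Step 2.} \emph{Regularity.} Let $\tau>0$. By \eqref{eq:smoothing} and \eqref{eq:energy}, both $\|w_n(\tau/2)\|_\infty$ and $[w_n(\tau/2)]_{1/2}$ are bounded by some $K$ independent of $n$. We apply Theorem~\ref{th:regular} from time $\tau/2$ on, and recall that $\|w_n(t)\|_2^2\le2L$. It follows that $w_n(t)$ is bounded in every $H^k$, uniformly in $n$ and $t\ge\tau$. By the inequality $\|g\|_2^2\le\|g\|_1\|g\|_\infty$ and \eqref{eq:interp}, $w_n(t)\to w(t)$ in every $H^k$, uniformly in $t\ge\tau$. Hence $w$ solves \eqref{eq:w} for $t\ge\tau$, and the equation gives smoothness in time as in Section~\ref{sec:exist}.

Thus $w(\tau+\cdot)$ is a regular solution for every $\tau>0$, with $u(\tau)\in L^1_+\cap L^\infty\subset\X$. This proves (v), and Proposition~\ref{prop:energy} gives (i) and (iii). By Fatou's lemma $\int_0^\infty[w]_{1/2}^2\,dt\le L$, and \eqref{eq:weak} follows on integrating by parts. So $u$ is a strong solution.

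\medskip

{\sc Step 3.} \emph{Positivity.} We argue as in \cite{pqrv}. If $u(x_0,t_0)=0$ with $t_0>0$, this is an interior minimum, and
$$
0=\partial_tu(x_0,t_0)=\frac1\pi\int_\R\frac{w(y,t_0)}{|x_0-y|^2}\,dy .
$$
Then $u(t_0)=0$, and $f=0$ by (iv). \qed

\appendix
\section*{Appendix: The rate in the smoothing effect}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{Proposition}{0}

We show that the power $t^{-1}$ in the exponential of \eqref{eq:smoothing} cannot be replaced by $t^{-\gamma}$ for any $\gamma<1$. Any choice $\gamma>1/2$ below disproves \eqref{eq:printed}.

\begin{Proposition}
Let $0<\gamma<1$ and $t_j=2^{-j}$, $j\ge1$. There is $f\in\X$ whose solution satisfies $1+u(0,t_j)\ge\exp(t_j^{-\gamma})$ for every $j$.
\end{Proposition}

\noindent{\it Proof. } We compare with a known explicit solution of $\partial_tU+\Lambda\log U=0$; see \cite[Section 12]{vaz}. Let $a>0$. An integration by parts in \eqref{eq:riesz} shows that $\Lambda\log(a^2+x^2)$ is the Hilbert transform of $2x/(a^2+x^2)$, which is $-2a/(a^2+x^2)$. Therefore, if
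$$
U_j(x,t)=\frac{2a_j(2t_j-t)}{a_j^2+x^2},\qquad a_j=2t_j\exp(-t_j^{-\gamma}),
$$
then $\log U_j$ solves \eqref{eq:w} for $t<2t_j$, and $U_j(0,t_j)=\exp(t_j^{-\gamma})$.

Let $f=\sup_j(U_j(\cdot,0)-1)_+$. Since $U_j(\cdot,0)$ has integral $4\pi t_j$ and maximum $2\exp(t_j^{-\gamma})$,
$$
\int_\R(1+f)\log(1+f)\le\sum_j4\pi t_j\,(t_j^{-\gamma}+\log2)<\infty .
$$
So $f\in\X$. Let $u$ be its solution. We have $(\log U_j-\log(1+u))_+\le U_j(\cdot,0)\in L^2$, so Lemma~\ref{lem:comp} applies in $[\tau,t_j]$ for $0<\tau<t_j$. As $U_j\le1+f$, it gives
$$
\int_\R(U_j-1-u)_+(t_j)\le\int_\R(U_j-1-u)_+(\tau)\le\|f-u(\tau)\|_1 .
$$
Letting $\tau\to0$ we obtain $1+u(t_j)\ge U_j(t_j)$. \qed

\noindent\emph{Remark. } The discrepancy comes from the last line of the proof of \cite[Theorem 6.2]{pqrv}. The inequality $\|u\|_2^2\le\exp(c\|w\|_{H^{1/2}}^2)-1$ is obtained there, and the square is lost when the bound for $\|w\|_{H^{1/2}}$ is inserted. With the square restored, the argument of \cite{pqrv} gives
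$$
\|u(t)\|_\infty\le C\max\big\{A/t,\ (A/t)^{1/2}\big\},\qquad
A=\exp\big(CL/t+Ct^{-1/2}ML^{1/2}\big)-1 .
$$
This follows from \eqref{eq:mean} for all $t>0$, since $e^{\alpha+\beta}-1\ge\beta e^{\alpha}$ for $\alpha,\beta\ge0$.

\end{document}
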